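\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf Alternating Permutations and Averages over Signs}\\[.15in]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We give a short elementary proof of Stanley's umbral formula for the
scalar product of a symmetric function $f$ with a zigzag skew Schur
function. The average of $f$ over $N$ variables equal to $\pm1$ (with
one more variable equal to $1$ when the degree is odd) is a polynomial
in $N$. Up to sign, the scalar product is the value of this polynomial
at $N=-1$. The umbral formula then follows from $(\pm1)^2=1$. Foulkes'
theorem on the zigzag character and Andr\'e's generating function for
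the Euler numbers are not used, and both come out as corollaries.
\end{abstract}

\section{Introduction.}
The subject of this paper is the main theorem \cite[Thm.~2.3]{alt} of
R.~P.~Stanley's work on alternating permutations and symmetric
functions. Our notation for symmetric functions follows
\cite[Ch.~7]{ec2}. Write $[n]=\{1,\dots,n\}$. A word $u=u_1\cdots u_n$
of positive integers has \emph{descent set}
$$ D(u)=\{i\in[n-1] : u_i>u_{i+1}\}. $$
A permutation $w\in\sn$, regarded as a word, is \emph{alternating} if
$D(w)$ consists of the odd elements of $[n-1]$, and \emph{reverse
alternating} if it consists of the even elements. Replacing each letter
$a$ by $n+1-a$ interchanges the two classes. Their common size is the
\emph{Euler number} $E_n$, with $E_0=1$.

Foulkes \cite{foulkes} showed that the nonzero values of the character
of $\sn$ attached to a zigzag shape are Euler numbers, up to sign.
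Stanley's theorem recasts this result as a substitution rule: the scalar
product of any symmetric function with a zigzag skew Schur function is
found by replacing each power sum by $0$, $\pm1$ or $\pm E$, and then
$E^m$ by $E_m$. The rule underlies his enumeration of alternating
permutations by inverse, shape, cycle type and number of fixed points,
and of alternating permutations of a multiset.

We know of two earlier proofs, one from the Murnaghan--Nakayama rule and
one from generating functions of Carlitz and Andr\'e. They are reviewed
in Section~\ref{sec2}. The proof in Section~\ref{sec3} needs neither
character theory nor generating functions. It rests on two
observations. (a) The scalar product is determined by the values of the
symmetric function at points whose coordinates are $0$ or $\pm1$. (b) At
such a point all the odd power sums are equal, while the even power sums
just count the nonzero coordinates. Section~\ref{sec4} recovers the
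theorems of Foulkes and Andr\'e and extends the argument to descent sets
of any period.

Some of the ideas have precedents. We evaluate an alternating sum by
setting $N=-1$ in a polynomial, a device taken from the theory of zeta
polynomials \cite[\S3.12]{ec1}. Gessel and Zhuang \cite{gz1,gz2}
systematically turn scalar products into specializations, and in
\cite{gz2} they rederive Stanley's formula for doubly alternating
permutations. Elizalde and Troyka \cite{et} rederive his formula for
alternating cycles by applying inclusion--exclusion to the coefficients
of $p_j^{n/j}$. As far as we know, the proof by averaging over signs is
new.

\section{The theorem of Stanley.}\label{sec2}
For a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ of $n$, put
$\ell(\alpha)=\ell$ and
$$ S(\alpha)=\{\alpha_1,\ \alpha_1+\alpha_2,\ \dots,\
   \alpha_1+\cdots+\alpha_{\ell-1}\}. $$
Let $B_\alpha$ be the border strip whose rows, from the bottom up, have
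lengths $\alpha_1,\dots,\alpha_\ell$. If we read each semistandard
tableau along the strip from its lower left end, then the definition of
the skew Schur function becomes
\begin{equation}\label{eq:def}
 s_{B_\alpha}=\sum_{u\,:\,D(u)=S(\alpha)}x_{u_1}\cdots x_{u_n}.
\end{equation}
The \emph{zigzag shape} $\tau_n$ and its conjugate $\tau'_n$ are given by
$$ \begin{array}{ll}
 \tau_n=\tau'_n=B_{(1,2,\dots,2)}, & n\text{ odd},\\[.05in]
 \tau_n=B_{(1,2,\dots,2,1)},\quad \tau'_n=B_{(2,\dots,2)}, &
 n\text{ even}.
\end{array} $$
For $n=0$ both shapes are empty and have Schur function $1$.

Every symmetric function $f$ is uniquely a polynomial in the power sums
$p_1,p_2,\dots$. Let $f[c_1,c_2,\dots]$ be the result of substituting
$c_j$ for $p_j$. A polynomial in the variable $E$ is read
\emph{umbrally}: once it has been fully expanded as $\sum a_mE^m$, it
stands for $\sum a_mE_m$. For instance,
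$(p_1^3p_3)[E,1,-E,\dots]=-E^4$ stands for $-E_4=-5$.

\begin{theorem}[Stanley]\label{thm:main}
Let $f$ be a symmetric function, homogeneous of degree $n$. For odd $n$
we have
$$ \langle f,s_{\tau_n}\rangle=\langle f,s_{\tau'_n}\rangle
   =f[E,0,-E,0,E,0,-E,0,\dots]. $$
For even $n$ we have
\begin{align*}
 \langle f,s_{\tau_n}\rangle&=f[E,-1,-E,1,E,-1,-E,1,\dots],\\
 \langle f,s_{\tau'_n}\rangle&=f[E,1,-E,-1,E,1,-E,-1,\dots].
\end{align*}
\end{theorem}

\textsc{Note.} In \cite{alt} this theorem is deduced from Foulkes'
character formula \cite[Thm.~6.1]{foulkes}, \cite[Exer.~7.64]{ec2}. That
formula requires the Murnaghan--Nakayama rule and a signed enumeration
of border strip tableaux. A second route, indicated in
\cite[\S2]{alt}, is the shortest earlier one known to us. One starts
from Carlitz's expression \cite{carlitz} for $\sum s_{\tau_n}$ as a
quotient of two series in the $h_j$. Taking real and imaginary parts in
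$\sum i^jh_j=\exp\sum i^jp_j/j$ rewrites the quotient in terms of the
secant and tangent of $p_1-p_3/3+\cdots$. One expands these by Andr\'e's
theorem and extracts the coefficient of $p_\mu/z_\mu$. Our proof keeps
only the inclusion--exclusion behind Carlitz's formula, namely
equation~\eqref{eq:ie} below.

\section{Averages over signs.}\label{sec3}
Besides the fact that the $p_\mu$ form a basis, we use two textbook
facts \cite[\S\S7.6, 7.7, 7.9]{ec2}. First, by the definition of the
scalar product, $\langle f,h_\alpha\rangle$ is the coefficient
$[x^\alpha]f$ of $x_1^{\alpha_1}x_2^{\alpha_2}\cdots$ in $f$. Second,
the algebra automorphism $\omega$ defined by $\omega h_j=e_j$ is an
involution, preserves the scalar product, and satisfies
$\omega p_j=(-1)^{j-1}p_j$.

Since $p_1=h_1$, the first fact and \eqref{eq:def} give
\begin{equation}\label{eq:dim}
 \langle p_1^n,s_{\tau'_n}\rangle=[x_1\cdots x_n]\,s_{\tau'_n}=E_n.
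\end{equation}
The product $h_\alpha$ enumerates the words whose descents all lie in
$S(\alpha)$. Inclusion--exclusion therefore yields MacMahon's formula
\cite{macmahon}
\begin{equation}\label{eq:ie}
 s_{B_\beta}=\sum_{\alpha\,:\,S(\alpha)\subseteq S(\beta)}
   (-1)^{\ell(\beta)-\ell(\alpha)}h_\alpha,
\end{equation}
where $\alpha$ and $\beta$ are compositions of $n$. Likewise $e_\alpha$
enumerates the words whose nondescents all lie in $S(\alpha)$, so
applying $\omega$ to \eqref{eq:ie} complements the descent set. In
particular, $\omega s_{\tau'_n}=s_{\tau_n}$ for even $n$.

Now let $f$ be homogeneous of degree $n$, and let $d\in\{0,1\}$ be the
remainder of $n$ modulo $2$. For each integer $N\ge0$ define
$$ A_f(N)=\frac1{2^N}\sum_{\ve_1,\dots,\ve_N=\pm1}
   f(d,\ve_1,\dots,\ve_N,0,0,\dots). $$
We use the convention $0^0=1$ throughout.

\begin{lemma}\label{lem}
The function $A_f(N)$ is a polynomial in $N$, and
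$$ \langle f,s_{\tau'_n}\rangle=(-1)^{\lfloor n/2\rfloor}A_f(-1). $$
\end{lemma}

\begin{proof}
Let $C_n$ be the set of compositions of $n$ in which every part after
the first is even, and let $k(\alpha)$ be the number of even parts of
$\alpha$.

A monomial $d^{a_0}\ve_1^{a_1}\cdots\ve_N^{a_N}$ of degree $n$ has
average $0$ unless $a_1,\dots,a_N$ are all even, in which case its
average is $d^{a_0}$. If $n$ is odd, then $a_0$ is odd and $d^{a_0}=1$.
If $n$ is even, then $d^{a_0}$ is $1$ for $a_0=0$ and is $0$ otherwise.
Thus a contributing monomial is specified by choosing $\alpha\in C_n$,
giving its odd part (if any) to the first variable, and giving its even
parts, in order, to $k(\alpha)$ of the next $N$ variables. Since $f$ is
symmetric, we get
\begin{equation}\label{eq:poly}
 A_f(N)=\sum_{\alpha\in C_n}\binom{N}{k(\alpha)}[x^\alpha]f.
\end{equation}

On the other hand, when $B_\beta=\tau'_n$ the sum \eqref{eq:ie} runs
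over $C_n$, and $\ell(\beta)-\ell(\alpha)=\lfloor n/2\rfloor-k(\alpha)$.
Hence
\begin{equation}\label{eq:sp}
 \langle f,s_{\tau'_n}\rangle=(-1)^{\lfloor n/2\rfloor}
   \sum_{\alpha\in C_n}(-1)^{k(\alpha)}[x^\alpha]f.
\end{equation}
The lemma follows from $\binom{-1}{k}=(-1)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By linearity we may take $f=p_\mu$, where $\mu\vdash n$ has $m$ odd
parts and $r$ even parts. At the point $(d,\ve_1,\dots,\ve_N)$ we have
$$ p_1=p_3=p_5=\cdots,\qquad p_2=p_4=p_6=\cdots=N+d. $$
Since $m\equiv n\pmod 2$, the same $d$ is used for $p_\mu$ and for
$p_1^m$. Therefore
$$ A_{p_\mu}(N)=(N+d)^rA_{p_1^m}(N) $$
for all $N\geq 0$, and hence as polynomials. Put $N=-1$. By
Lemma~\ref{lem} and \eqref{eq:dim},
\begin{equation}\label{eq:char}
 \langle p_\mu,s_{\tau'_n}\rangle=(-1)^{(n-m)/2}(d-1)^rE_m.
\end{equation}
As $(n-m)/2=\sum_i\lfloor\mu_i/2\rfloor$, the right-hand side is the
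umbral value of $p_\mu$ under the substitution
$$ p_{2j+1}\mapsto(-1)^jE,\qquad p_{2j}\mapsto(-1)^j(d-1). $$
This substitution is $[E,0,-E,0,\dots]$ for odd $n$ and
$[E,1,-E,-1,\dots]$ for even $n$, which proves the formulas for
$\tau'_n$.

For odd $n$ we have $\tau_n=\tau'_n$. For even $n$ we have
$\langle f,s_{\tau_n}\rangle=\langle\omega f,s_{\tau'_n}\rangle$, and
$\omega$ changes the sign of each $p_{2j}$ while fixing each
$p_{2j+1}$. This gives the remaining formula.
\end{proof}

For instance, when $n=4$ the computation is as follows.
$$ \begin{array}{c|ccccc}
 f & p_1^4 & p_2p_1^2 & p_2^2 & p_3p_1 & p_4\\ \hline
 A_f(N) & 3N^2-2N & N^2 & N^2 & N & N\\
 A_f(-1) & 5 & 1 & 1 & -1 & -1\\
 f[E,1,-E,-1,\dots] & E^4 & E^2 & 1 & -E^2 & -1
\end{array} $$

\textsc{Note.} For even $n$, the polynomial $A_{p_1^n}(N)$ is the zeta
polynomial of the poset of subsets of $[n]$ of even size. In this case
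Lemma~\ref{lem} is the known fact that this poset has M\"obius number
$(-1)^{n/2}E_n$ \cite[\S3.7]{survey}.

\section{Some consequences.}\label{sec4}
We first recover the two results on which the earlier proofs depend.
The character $\chi^\theta$ of a skew shape $\theta$ has the value
$\chi^\theta(\mu)=\langle p_\mu,s_\theta\rangle$ at cycle type $\mu$. So
the case $f=p_\mu$ of Theorem~\ref{thm:main} reads as follows.

\begin{corollary}[Foulkes]
Let $\mu\vdash n$ have $m$ odd parts and $r$ even parts.

\emph{(a)} For odd $n$, the value
$\chi^{\tau_n}(\mu)=\chi^{\tau'_n}(\mu)$ is $(-1)^{(n-m)/2}E_m$ if
$r=0$, and is $0$ otherwise.

\emph{(b)} For even $n$,
$$ \chi^{\tau_n}(\mu)=(-1)^{(n-m)/2}E_m,\qquad
   \chi^{\tau'_n}(\mu)=(-1)^{r+(n-m)/2}E_m. $$
\end{corollary}

\textsc{Note.} In the version of \cite{alt} dated 21 June 2006, the two
formulas of Theorem~2.2(b) are interchanged. Indeed, $\tau_2$ is a
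single column, so $\chi^{\tau_2}((2))=-1$. Theorem~2.3 of \cite{alt} is
correct as stated.

\begin{corollary}[Andr\'e \cite{andre}]
We have $\sum_{n\ge0}E_nx^n/n!=\sec x+\tan x$.
\end{corollary}

\begin{proof}
The average of $\exp(t(d+\ve_1+\cdots+\ve_N))$ is $e^{dt}\cosh^Nt$, so
$A_{p_1^n}(N)$ is the coefficient of $t^n/n!$ in this series. By the
binomial expansion of $(1+(\cosh t-1))^N$, that coefficient is given by
a single polynomial for all integers $N$. Hence by Lemma~\ref{lem} and
\eqref{eq:dim}, the number $(-1)^{\lfloor n/2\rfloor}E_n$ is the
coefficient of $t^n/n!$ in $1/\cosh t$ for even $n$, and in
$e^t/\cosh t=1+\tanh t$ for odd $n$. Now put $t=ix$.
\end{proof}

The argument of Section~\ref{sec3} is not confined to period $2$. Fix
$q\ge2$, and let $\sigma_n$ be the border strip $B_\beta$ with $n$
squares for which
$$ S(\beta)=\{i\in[n-1]: i\equiv n\ (\mathrm{mod}\ q)\}. $$
Thus all rows have length $q$, except that the bottom row may be
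shorter. The next result reduces the character of $\sigma_n$ to cycle
types whose parts are all less than $q$.

\begin{theorem}
Let $\mu\vdash n$ have $r$ parts divisible by $q$, and let $\nu\vdash m$
consist of the remainders modulo $q$ of the other parts. Put $d=0$ if
$q\mid n$, and $d=1$ otherwise. Then
$$ \chi^{\sigma_n}(\mu)=(-1)^{(n-m)/q}(d-1)^r\chi^{\sigma_m}(\nu). $$
\end{theorem}

\begin{proof}
Redefine $A_f(N)$ as the average of $f(d,\ve_1,\dots,\ve_N,0,\dots)$
when each $\ve_i$ runs over the $q$th roots of unity. Let $C_n$ consist
of the compositions of $n$ in which every part after the first is
divisible by $q$, and let $k(\alpha)$ count the parts divisible by $q$.
The average of $\ve_i^a$ is $1$ if $q\mid a$ and is $0$ otherwise, so
\eqref{eq:poly} holds as before. By \eqref{eq:ie},
equation~\eqref{eq:sp} holds with $\sigma_n$ and $\lfloor n/q\rfloor$ in
place of $\tau'_n$ and $\lfloor n/2\rfloor$. Hence
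$$ \langle f,s_{\sigma_n}\rangle=(-1)^{\lfloor n/q\rfloor}A_f(-1). $$
At the points of the average, $p_j$ depends only on $j$ modulo $q$, and
it equals $N+d$ when $q\mid j$. Since $m\equiv n\pmod q$, we get
$A_{p_\mu}(N)=(N+d)^rA_{p_\nu}(N)$. Put $N=-1$.
\end{proof}

When $q=2$ the only possibility for $\nu$ is $(1,\dots,1)$, where the
character takes its degree $E_m$. This explains why a single umbral
variable suffices in Theorem~\ref{thm:main}.

\end{document}
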